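\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathrm{sm}}
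\newcommand{\free}[1]{T\langle #1 \rangle}

\begin{document}

\title{Ext-algebras without the Adams grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected graded locally finite algebra over a field. Lu, Palmieri, Wu and Zhang read off a presentation of $A$ from the $A_\infty$-algebra $E=\Ext^*_A(k,k)$ together with its Adams grading. We prove that the Adams grading is not needed. Any locally finite positive weights compatible with the products on $E^1$ give a minimal presentation of $A$, and two such algebras are isomorphic if and only if their Ext-algebras are quasi-isomorphic as singly graded $A_\infty$-algebras. The algebra need not be finitely generated, and the field is arbitrary. Local finiteness cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

The higher multiplications on an Ext-algebra retain information which the Yoneda product loses. Keller \cite{Ke} observed that they encode the relations of a quiver algebra. Lu, Palmieri, Wu and Zhang \cite[Theorem A]{LPWZ} proved this for every connected graded locally finite algebra $A$: for a suitable $A_\infty$-structure on $E=\Ext^*_A(k,k)$, the maps $m_n:(E^1)^{\otimes n}\to E^2$ are dual to a minimal space of relations of $A$.

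To recover $A$ in this way one uses the Adams grading which $E$ inherits from $A$. It determines which functionals on $E^1$ are generators, and it makes the relations polynomials rather than power series. Without it one obtains a completion of $A$, by a theorem of Segal \cite{Seg}. Since a quasi-isomorphism need not respect Adams degrees, it is natural to ask whether the $A_\infty$-algebra $E$ by itself determines $A$. We show that it does, for all the algebras considered in \cite{LPWZ}.

Fix an arbitrary field $k$. By a \emph{model} for $A$ we mean an $A_\infty$-algebra $E$ with $m_1=0$ which is quasi-isomorphic to the $A_\infty$-Ext-algebra of $A$ once the Adams grading has been forgotten. The model is \emph{weighted} if $E^1$ and $E^2$ are given locally finite positive gradings which the maps $m_n:(E^1)^{\otimes n}\to E^2$ preserve. No relation between these weights and the grading of $A$ is assumed. Writing $\#$ for the graded dual, we then have a map
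\[
\rho=\sum_{n\geq 2}(-1)^{n(n-1)/2}\,m_n^{\#}:\ (E^2)^{\#}\longrightarrow \free{Q},
\qquad Q=(E^1)^{\#},
\]
to the tensor algebra on $Q$. The sign is the Koszul sign for $n$ classes of degree one. Minimal presentations are defined in Section \ref{sec1}.

\begin{maintheorem}\label{thmA}
Let $A$ be a connected graded locally finite algebra.
\begin{enumerate}
\item[(a)] For every weighted model $E$, the map $\rho$ is injective, $(Q,\im\rho)$ is a minimal presentation, and there is an isomorphism of algebras
\[
A\cong \free{Q}/(\im\rho).
\]
\item[(b)] Conversely, let $(Q,R)$ be a minimal presentation such that $\free{Q}/(R)$ is isomorphic to $A$ as an ungraded algebra. Then there is a weighted model for $A$ whose map $\rho$ is the inclusion $R\to\free{Q}$.
\end{enumerate}
\end{maintheorem}

In other words, one may choose the weights by looking at $E$ alone, and every choice returns $A$. When the weights are the Adams degrees, this is the description of the relations given in \cite{LPWZ}.

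\begin{maincorollary}\label{corB}
For connected graded locally finite algebras $A$ and $A'$, the following are equivalent.
\begin{enumerate}
\item[(a)] The $A_\infty$-Ext-algebras of $A$ and $A'$ are quasi-isomorphic after their Adams gradings are forgotten.
\item[(b)] $\prod_s A_s$ and $\prod_t A'_t$ are isomorphic as topological algebras.
\item[(c)] $A$ and $A'$ are isomorphic as ungraded algebras.
\item[(d)] There is a bigraded algebra $\bigoplus D_{s,t}$ which is isomorphic to $A$ when graded by $s$, and to $A'$ when graded by $t$.
\end{enumerate}
\end{maincorollary}

For instance, the mod $2$ Steenrod algebra is determined among such algebras by its cohomology, viewed as a singly graded $A_\infty$-algebra. The grading of $A$ cannot be recovered in general, as $k[x]$ shows, and (d) describes the ambiguity exactly. Without local finiteness, even the Adams graded $A_\infty$-algebra fails to determine $A$; see Example \ref{ex3}.

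Both results rest on a conjugacy theorem for gradings.

\begin{maintheorem}\label{thmC}
Let $M$ be an algebra or a coalgebra, or more generally a vector space with any family of linear maps $M^{\otimes p}\to M^{\otimes q}$. Let $M=\bigoplus_{s\geq0}M_s=\bigoplus_{t\geq0}M'_t$ be two locally finite gradings preserved by these maps. Then $M$ has an automorphism $\psi$ such that
\[
M=\bigoplus_{s,t}M_s\cap\psi(M'_t).
\]
\end{maintheorem}

Bell and Zhang \cite{BZ} proved that connected algebras finitely generated in degree one are isomorphic as graded algebras if they are isomorphic at all, and Dramburg \cite{Dr} extended this to standard gradings with semisimple degree zero part. Closest to our approach is recent work of Pan \cite{Pa}, who compares two gradings of a DG algebra by conjugating two torus actions on a bar coalgebra until they commute. There the bar coalgebra is finite-dimensional in each cohomological degree, so the tori act through algebraic groups.

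A similar reduction is available for the completion of a finitely generated algebra, by way of the quotients $A/\fm^n$, where $\fm=A_{\geq1}$. In our setting it is not: $M$ need not be a union of finite-dimensional subspaces graded for both gradings (Example \ref{ex2}). Instead we decompose a generic product of elements of the two tori according to the valuations of its eigenvalues. The tools for this come from the slope decompositions of Serre \cite{Ser} and Katz \cite{Ka}, and the use of lowest weights is in the spirit of Peterson and Kac \cite{PK}. To return to the field $k$ we use results on algebraic groups from \cite{BCS,CGP,FG}.

The paper is organized as follows. Section \ref{sec1} fixes terminology, and Section \ref{sec2} collects known facts about models. Section \ref{sec3} constructs commuting gradings over an extension field, and Section \ref{sec4} provides the means of descending to $k$. The results above are proved in Section \ref{sec5}. Section \ref{sec6} contains the examples.

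\section{Definitions}\label{sec1}

A \emph{locally finite grading} of a vector space is a decomposition $M=\bigoplus_{s\geq0}M_s$ into finite-dimensional subspaces. It is \emph{positive} if $M_0=0$. We write $M_{\leq n}=\bigoplus_{s\leq n}M_s$, and we place the graded dual $M^{\#}=\bigoplus M_s^*$ in nonnegative degrees. A \emph{structure} on $M$ is a family of linear maps $\theta:M^{\otimes p}\to M^{\otimes q}$ with $p,q\geq0$. Isomorphisms of structures commute with these maps, and gradings of a structure are preserved by them.

\begin{definition}
Let $Q$ have a locally finite positive grading, and let $J$ be the augmentation ideal of $\free{Q}$. Let $R\subset J^2$ be a graded subspace and put $I=(R)$. The pair $(Q,R)$ is a \emph{minimal presentation} if $R\cap(JI+IJ)=0$.
\end{definition}

Our conventions for $A_\infty$-algebras are those of \cite[Sections 1 and 2]{LPWZ}. If $A$ is connected graded and locally finite, then $A^{\#}$ is a coalgebra. As in \cite{LPWZ}, the $A_\infty$-Ext-algebra of $A$ is the cohomology of the cobar construction $\Omega A^{\#}$; it is the direct sum of its Adams components. Thus a model for $A$ is an $A_\infty$-algebra $E$ with $m_1=0$ which admits a quasi-isomorphism $E\to\Omega A^{\#}$.

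A model has $E^0=k$ and $E^{<0}=0$, so for degree reasons $E^{\geq1}$ is preserved by the multiplications and by morphisms. We write $(BE,b)$ for the bar construction on $E^{\geq1}$. Its degree zero part is the tensor coalgebra $T^c(E^1)$, and its degree one part is $T^c(E^1)\otimes E^2\otimes T^c(E^1)$. The component $(E^1)^{\otimes n}\to E^2$ of $b$ is $(-1)^{n(n-1)/2}m_n$.

\section{Models and presentations}\label{sec2}

The material of this section is known in various forms; compare \cite{LPWZ,Seg} and, for Lemma \ref{lem2.3}, Briggs and G\'elinas \cite{BG}. We include proofs to show where gradings are used. Let $A$ be connected graded and locally finite.

\begin{lemma}\label{lem2.1}
If $E$ is a model for $A$, then $H^0(BE)\cong A^{\#}$ as coalgebras, and $H^i(BE)=0$ for $i\neq0$.
\end{lemma}

\begin{proof}
Filtering by tensor length shows that $BE\to B\Omega A^{\#}$ is a quasi-isomorphism of DG coalgebras. So is the unit $A^{\#}\to B\Omega A^{\#}$ \cite[Section 2.3]{LV}.
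\end{proof}

\begin{lemma}\label{lem2.2}
Let $E$ be a weighted model for $A$, and put $A'=\free{Q}/(\im\rho)$. Then $\rho$ is injective, $(Q,\im\rho)$ is minimal, and $(A')^{\#}\cong A^{\#}$ as ungraded coalgebras.
\end{lemma}

\begin{proof}
The graded dual of $b:(BE)^0\to(BE)^1$ sends $u\otimes r\otimes v$ to $u\rho(r)v$. Hence $H^0(BE)=(A')^{\#}$, and Lemma \ref{lem2.1} gives the last assertion.

Any $y\in E^2$ is a cocycle of degree one in $BE$, so $y=b(c)$ for some $c$. As a functional on $\free{Q}$, the element $c$ vanishes on $JI+IJ$ and takes the value $r(y)$ on $\rho(r)$. So if $\rho(r)\in JI+IJ$, then $r(y)=0$ for all $y$, and $r=0$.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $(Q,R)$ be a minimal presentation. The graded algebra $A'=\free{Q}/(R)$ has a weighted model whose map $\rho$ is the inclusion of $R$.
\end{lemma}

\begin{proof}
We build a quasi-isomorphism $(\free{W},d)\to A'$ by induction on the Adams degree $t$. Once the generators of smaller degree are present, the map on $H_0$ in degree $t$ is $(J^2/(JI+IJ))_t\to A'_t$. It has cokernel $Q_t$ and kernel $R_t$. Adjoin $Q_t$ in homological degree $0$, adjoin $R_t$ in homological degree $1$ with $d$ the inclusion, and adjoin generators killing a basis of the higher homology in Adams degree $t$.

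The differential has no linear part. So the graded dual of $\free{W}$ is $BE$ for an $A_\infty$-algebra $E$ with $m_1=0$, $E^1=Q^{\#}$, $E^2=R^{\#}$ and the required $\rho$. The quasi-isomorphism $(A')^{\#}\to BE$ induces one of cobar constructions, because the length filtration is finite in each Adams degree. Since $\Omega BE$ is quasi-isomorphic to $E$, this is a model for $A'$.
\end{proof}

\section{Slope decompositions}\label{sec3}

Let $\cC$ be the category of vector spaces with two locally finite gradings $M=\bigoplus M_s=\bigoplus M'_t$, with morphisms preserving both. No compatibility between the gradings is assumed. This is an abelian tensor category, and a subobject is a subspace graded for both gradings. We regard $\bigwedge^jM$ as a subobject of $M^{\otimes j}$, namely the image of the antisymmetrizer. This section proves the following.

\begin{proposition}\label{prop3.1}
There are a field $K$, obtained from $k$ by a purely transcendental extension and three Laurent series extensions, and decompositions $M_s\otimes K=\bigoplus_{t}M_{s,t}$ for all $M$ in $\cC$, with the following properties.
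\begin{enumerate}
\item[(a)] The bigradings are compatible with morphisms and tensor products.
\item[(b)] $\sum_s\dim_K M_{s,t}=\dim_k M'_t$ for every $t$.
\end{enumerate}
\end{proposition}

We begin with notation. Let $e_s$ and $f_t$ be the projections onto $M_s$ and $M'_t$, and put $\lambda(c)=\sum c^se_s$ and $\mu(c)=\sum c^tf_t$. A \emph{word} is an operator
\[
\omega(c_1,\dots,c_{2m})=\lambda(c_1)\mu(c_2)\cdots\lambda(c_{2m-1})\mu(c_{2m}).
\]
Appending parameters equal to $1$ does not change it. Words commute with morphisms and act diagonally on tensor products.

Take indeterminates $x$ and $Y=\{y_i,y'_i: i\geq1\}$, and form the $x$-adic limit
\[
\gamma=\lim_{m\to\infty}\omega(1+xy_1,\,1+x^2y_2,\,\dots,\,1+x^{2m}y_{2m}).
\]
Define $\delta$ in the same way from the $y'_i$. The blocks $\gamma_{st}=e_s\gamma|_{M'_t}$ and $\delta_{ts}=f_t\delta|_{M_s}$ are finite matrices over $k[Y][[x]]$. Setting $y_i=y'_i=0$ for $i>2m$ turns $\gamma$ and $\delta$ into words whose parameters are algebraically independent. Put
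\[
F=k(Y)((x)),\qquad \cR=F[[z,w]]\ \subset\ \cO=F((w))[[z]]\ \subset\ K=F((w))((z)),
\]
and
\[
\widehat M=\prod_sM_s\otimes\cR,\qquad
\widehat M'=\prod_tM'_t\otimes\cR,\qquad
\widetilde M=\Bigl(\prod_sM_s\otimes\cO\Bigr)[1/z].
\]
The block matrices $\Phi=(\gamma_{st}w^t)$ and $\Psi=(\delta_{ts}z^s)$ define maps $\Phi:\widehat M'\to\widehat M$ and $\Psi:\widehat M\to\widehat M'$. The operator $g=\Phi\Psi$ has blocks
\[
g_{ss'}=h_{ss'}z^{s'},\qquad h_{ss'}=\sum_t\gamma_{st}\delta_{ts'}w^t,
\]
so it also acts on the $K$-vector space $\widetilde M$. It is natural in $M$, and $g(u\otimes v)=gu\otimes gv$ in $\widetilde{M\otimes N}$.

For $s\in\Z$, let $V_s\subset\widetilde M$ consist of the vectors killed by $p(g)$ for some nonzero $p\in K[T]$ all of whose roots have $z$-adic valuation $s$. Put $V(M)=\bigoplus V_s$.

\begin{lemma}\label{lem3.2}
We have $V_s=0$ for $s<0$, and the projection $V_{\leq n}\to M_{\leq n}\otimes K$ is bijective for every $n$. Moreover $V(M\otimes N)=V(M)\otimes_KV(N)$, and there are natural isomorphisms $\iota:V_s\to M_s\otimes K$ compatible with tensor products. In particular each $V_s$ is an exact functor.
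\end{lemma}

\begin{proof}
The matrix $(h_{ss'})_{s,s'\leq n}$ is invertible over $F((w))$. Indeed, modulo $x$ its blocks are $e_s\mu(w)e_{s'}$, which are polynomial in $w$ and give the identity at $w=1$.

Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with respect to the degrees $\leq n$ and $>n$. Then $z^na^{-1}$ and $ca^{-1}$ have entries in $\cO$, while $b$ and $d$ are divisible by $z^{n+1}$. The graph of a map $X$ is $g$-stable if
\begin{equation}\label{eq-graph}
X=(c+dX-XbX)a^{-1}.
\end{equation}
The right side is a $z$-adic contraction on matrices over $\cO$, so there is such a solution $X$. Let $\Gamma_n$ be its graph, and put $\Gamma_{-1}=0$.

On $\Gamma_n$ the operator $g$ acts by $a+bX=(1+bXa^{-1})a$. Thus $z^ng^{-1}$ is integral there, and the eigenvalues have valuation at most $n$. On $\widetilde M/\Gamma_n$ it acts by $d-Xb$, which is divisible by $z^{n+1}$. If $p(0)=1$ and all roots of $p$ have valuation less than $n+1$, then $p(d-Xb)\equiv1$ modulo $z$, so $p(g)$ is injective on this quotient. It follows that $V_s=0$ for $s<0$, that $\Gamma_{n-1}\subset\Gamma_n$, and that the eigenvalues on $\Gamma_n/\Gamma_{n-1}$ have valuation exactly $n$. Hence $\Gamma_n=V_{\leq n}$.

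The map $V(M)\otimes V(N)\to\widetilde{M\otimes N}$ is injective, as one sees by projecting to $M_{\leq n}\otimes N_{\leq n}\otimes K$. It sends $V_i\otimes V_j$ into $V_{i+j}$, so its image is $V(M\otimes N)$ by a dimension count.

For $v\in V_s$, there is a unique vector in $v+V_{\leq s-1}$ with no components of degree less than $s$. Let $\iota(v)$ be its component of degree $s$. This is a natural isomorphism. The tensor product of two such normalized vectors is again normalized, so $\iota$ respects tensor products.
\end{proof}

Let $\mathrm{val}:K^\times\to\Z^2$ be the lexicographic valuation with $\mathrm{val}(z)=(1,0)$ and $\mathrm{val}(w)=(0,1)$. Its valuation ring is $F[[w]]+z\cO$, which contains $\cR$. Extend it to an algebraic closure of $K$.

Let $\cP$ be the set of monic polynomials over $\cR$ whose constant term is a unit. Since $\cR$ is normal, the roots of such polynomials are the elements $u$ such that $u$ and $u^{-1}$ are integral over $\cR$. Call an element \emph{monomial} if it equals $z^sw^tu$ with $s,t\in\Z$ and $u$ such a root; its valuation is then $(s,t)$. The monomial elements form a multiplicative group.

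\begin{lemma}\label{lem3.3}
If $L$ is a simple object of $\cC$, then every eigenvalue of $g$ on $V(L)$ of least valuation is monomial.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be least with $L_s\neq0$ and $L'_t\neq0$. We first show that $\gamma_{st}\delta_{ts}$ is not nilpotent. The space $L$ is a simple module over the algebra $\cE$ generated by all the projections. The division algebra $\Delta=\End_{\cE}(L)$ acts faithfully on $L_s$, so its dimension is finite; let $k'$ be its center. By the density theorem,
\[
e_s\cE f_t=\Hom_\Delta(L'_t,L_s),\qquad f_t\cE e_s=\Hom_\Delta(L_s,L'_t).
\]
These spaces are spanned by the coefficients of the polynomials $e_s\omega(c)f_t$ and $f_t\omega(c')e_s$, for sufficiently long words. Their products span the central simple $k'$-algebra $\End_\Delta(L_s)$, on which the reduced trace is nonzero. So the reduced trace of $\gamma_{st}\delta_{ts}$ is a nonzero element of the field $k'\otimes_kF$, and this operator is not nilpotent. Let $r\geq1$ be the number of its nonzero eigenvalues on $L_s\otimes F$, counted with multiplicity.

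The operator $g_1=z^{-s}w^{-t}g$ has entries in $\cR$. By the proof of Lemma \ref{lem3.2}, its matrix on $V_s$ is congruent to $w^{-t}h_{ss}$ modulo $z\cO$. This matrix lies over the valuation ring of $\mathrm{val}$ and reduces to $\gamma_{st}\delta_{ts}$. Thus $g$ has exactly $r$ eigenvalues of valuation $(s,t)$ on $V(L)$, and all the others have larger valuation.

Take the Fitting decomposition of $L_s\otimes F$ for $\gamma_{st}\delta_{ts}$. Write $g_1=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $\widehat L$, where the first summand is the invertible part, and the second consists of the nilpotent part and all higher degrees. Then $a\in GL_r(\cR)$, and modulo $(z,w)$ the block $b$ is zero and $d$ is nilpotent. So some iterate of the right side of \eqref{eq-graph} is a $(z,w)$-adic contraction, and that equation has a solution $X$ over $\cR$. On its graph $g_1$ acts by $a+bX\in GL_r(\cR)$, whose characteristic polynomial lies in $\cP$. The graph spans an $r$-dimensional subspace of $V_s$, so it accounts for all $r$ eigenvalues.
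\end{proof}

\begin{lemma}\label{lem3.4}
For every $M$ in $\cC$, all eigenvalues of $g$ on $V(M)$ are monomial.
\end{lemma}

\begin{proof}
Let $s$ be least with $M_s\neq0$. Then $M$ has a finite filtration in which every factor is simple or vanishes in degree $s$. To see this, choose a subobject $N$ with $N_s$ nonzero of least dimension, and replace it by the subobject generated by $N_s$. Every proper subobject of $N$ vanishes in degree $s$, so the quotient of $N$ by their sum is simple. Now use induction on $\dim M_s$ to filter $M/N$. As $V_s$ is exact, Lemma \ref{lem3.3} shows that the eigenvalues of least valuation are monomial for every object.

List the eigenvalues on $V(M)$ as $\alpha_1,\alpha_2,\dots$, with multiplicities and by increasing valuation. The product $\alpha_1\cdots\alpha_j$ is an eigenvalue of least valuation on $V(\bigwedge^jM)=\bigwedge^jV(M)$. So all these products are monomial, and hence so is each $\alpha_j$.
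\end{proof}

The field $K$ treats $z$ and $w$ differently, but $\cR$ does not. The next lemma lets us use this symmetry.

\begin{lemma}\label{lem3.5}
Let $p\in\cP$ and $s,t\in\Z$. The dimension of the kernel of $p(z^{-s}w^{-t}g)$ on $\widetilde M$ equals the rank of its kernel on the $\cR[1/zw]$-module $\widehat M[1/zw]$.
\end{lemma}

\begin{proof}
Choose $n>\max(s,t,0)$. Write $\Phi=\Phi_0+w^n\Phi_1$ and $\Psi=\Psi_0+z^n\Psi_1$, where $\Phi_0$ and $\Psi_0$ consist of the block columns of index less than $n$. Then
\[
g=\Phi_0\Psi+w^n\Phi_1\Psi_0+(zw)^n\Phi_1\Psi_1,
\]
and the first two terms factor through free modules of finite rank. Hence
\[
p(0)^{-1}p(z^{-s}w^{-t}g)=1+zw\,\eta-\alpha\beta.
\]
Here $\eta$ and $\beta$ are matrices over $\cR$ whose columns tend to zero $z$-adically, $\beta$ has finitely many rows, and $\alpha$ has finitely many columns, each in $\widehat M[1/zw]$. This identity holds on both $\widehat M[1/zw]$ and $\widetilde M$, and $1+zw\,\eta$ is invertible on both by the geometric series.

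Put $\alpha'=(1+zw\,\eta)^{-1}\alpha$. In either case $\alpha'$ maps the kernel of the finite matrix $1-\beta\alpha'$ isomorphically onto the kernel in question. That matrix has entries in $\cR[1/zw]$, and its rank does not change on passing to $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3.1}]
Let $V_{s,t}$ be the union of the kernels of $p(z^{-s}w^{-t}g)$ on $\widetilde M$, for $p\in\cP$. By Lemma \ref{lem3.4}, $V_s=\bigoplus_tV_{s,t}$ is the decomposition according to the valuations of the eigenvalues. It is therefore natural and compatible with tensor products. Setting $M_{s,t}=\iota(V_{s,t})$ gives (a).

All of the above remains valid if we exchange the two gradings, $z$ with $w$, and $\gamma$ with $\delta$. This replaces $g$ by $g'=\Psi\Phi$ and yields spaces $V'_{s,t}$ over $F((z))((w))$, defined by the operators $p(z^{-s}w^{-t}g')$, with $\sum_s\dim V'_{s,t}=\dim M'_t$.

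For $p\in\cP$, the map $\Psi$ sends the kernel of $p(z^{-s}w^{-t}g)$ on $\widehat M[1/zw]$ to the kernel of $p(z^{-s}w^{-t}g')$ on $\widehat M'[1/zw]$. It is injective there, because $p(0)$ is a unit and $g=\Phi\Psi$. Likewise $\Phi$ gives an injection in the other direction. So the kernels have equal ranks, and $\dim V_{s,t}=\dim V'_{s,t}$ by Lemma \ref{lem3.5}. This proves (b).
\end{proof}

\section{Cocharacters and descent}\label{sec4}

A structure with one locally finite grading has finite-dimensional truncations, so algebraic groups can now be used. Some care is needed in passing to the limit, because a surjection of groups need not be surjective on $k$-points. We recall the facts that we use. Groups are affine and of finite type over $k$, and in (G2)--(G5) the group $G$ is smooth and connected.

\begin{enumerate}
\item[(G1)] A $k$-scheme $X$ of finite type has a largest geometrically reduced closed subscheme $X^{\sm}$. It is functorial, commutes with products and separable field extensions, and contains all points of $X$ with values in separable extensions. For a group it is the largest smooth subgroup \cite[C.4.1, C.4.2]{CGP}. Purely transcendental extensions and Laurent series extensions are separable.
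\item[(G2)] The maximal split tori of $G$ are conjugate under $G(k)$ \cite[C.2.3]{CGP}.
\item[(G3)] For a cocharacter $\nu$, let $P(\nu)$ be the subgroup on which $\lim_{c\to0}\nu(c)g\nu(c)^{-1}$ exists, $U(\nu)$ the subgroup on which it is $1$, and $Z(\nu)$ the centralizer. These are smooth and connected, $U(\nu)$ is split unipotent, and $P(\nu)=U(\nu)\rtimes Z(\nu)$. Multiplication $U(-\nu)\times P(\nu)\to G$ is an open immersion. A surjection of smooth connected groups is surjective on the groups $U(\nu)$ \cite[2.1.8--2.1.10]{CGP}.
\item[(G4)] If $G$ has no nontrivial split unipotent normal subgroup, then $G(k((x)))$ is the union of the sets $G(k[[x]])\,\nu(x)\,G(k[[x]])$ over the cocharacters $\nu$ defined over $k$ \cite[Theorem 6.2.2]{BCS}.
\item[(G5)] A $G$-torsor over $k$ with a $k((x))$-point has a $k$-point \cite[Theorem 1.1]{FG}.
\end{enumerate}

Write $\overline G$ for the quotient of $G$ by its largest split unipotent normal subgroup. Then (G4) applies to $\overline G$. Cocharacters of $\overline G$ lift to $G$, since a maximal torus in the preimage of a torus maps isomorphically onto it. By (G2), a set of cocharacters meets only finitely many conjugacy classes if its weights on some representation with unipotent kernel are bounded.

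\begin{lemma}\label{lem4.1}
Let $\cdots\to G_2\to G_1$ be homomorphisms of smooth connected groups. Let $\cY_n$ be a nonempty finite union of $G_n(k)$-conjugacy classes of cocharacters, with $\cY_{n+1}$ mapping into $\cY_n$. Then $\varprojlim\cY_n$ is nonempty.
\end{lemma}

\begin{proof}
If $k$ is finite then so are the $\cY_n$, so assume that $k$ is infinite. Replace $G_n$ by the image of $G_m$ for $m\gg0$, and $\cY_n$ by its members with values in that image. The hypotheses persist, and the maps are now surjective. By K\"onig's lemma we may assume that each $\cY_n$ is a single class. It suffices to show, for fixed $n$, that the images of the $\cY_m$ in $\cY_n$ stabilize.

For $\nu\in\cY_m$, let $H$ be the group generated by $U(\nu)(k)$ and $U(-\nu)(k)$. We claim that $\cY_m$ is the $H$-orbit of $\nu$. The Zariski closure of $H$ is generated by $U(\pm\nu)$, so it is normalized by $Z(\nu)$. Its product with $Z(\nu)$ is an open subgroup by (G3), hence is $G_m$. So for $g\in G_m(k)$ there is an $h\in H$ such that $hg$ lies in the open cell of (G3). Then $g\in H\cdot Z(\nu)(k)$, which proves the claim. It is therefore enough to show the following for large $m$: for $\nu\in\cY_{m+1}$, the groups $U_{G_{m+1}}(\pm\nu)(k)$ and $U_{G_m}(\pm\nu)(k)$ have the same image in $G_n(k)$. The two signs are treated alike.

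Let $U_m$ be the quotient of $U_{G_m}(\nu)$ by the largest smooth subgroup of the kernel of its map to $G_n$. This subgroup is normal and $\nu$-stable by (G1). Conjugation by $\nu$ makes the coordinate rings of $U_{G_m}(\nu)$ and $U_m$ connected graded. Being smooth, they are polynomial rings on homogeneous generators. The quotient map is smooth, so it is a coordinate projection in suitable coordinates, and it is surjective on $k$-points. Hence $U_m(k)$ maps injectively to $G_n(k)$, with the same image as $U_{G_m}(\nu)(k)$. The multiset $d_m$ of degrees of the generators of $k[U_m]$ depends only on the class $\cY_m$.

The map $\pi:U_{m+1}\to U_m$ is surjective, and it is injective on $k$-points. Choose homogeneous coordinates $u_j$ on $U_{m+1}$ and $v_i$ on $U_m$ such that $\pi^*v_i=u_i$ for $i\leq r$, while $\pi^*v_i$ has no linear term for $i>r$. If there is no $u_j$ with $j>r$, then $\pi$ is an isomorphism. Otherwise, for each $j>r$, the $j$th unit vector is not sent to the origin. So some $\pi^*v_i$ with $i>r$ contains a power $u_j^e$ with $e\geq2$, and $\deg v_i>\deg u_j$. Then $d_{m+1}$ is smaller than $d_m$ when multiplicities are compared from the largest degree downward. This is a well-ordering, so $\pi$ is an isomorphism for all large $m$.
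\end{proof}

\begin{lemma}\label{lem4.2}
Let $G$ be smooth and connected, and let $K$ be as in Proposition \ref{prop3.1}. Every cocharacter of $G_K$ is conjugate under $G(K)$ to one defined over $k$.
\end{lemma}

\begin{proof}
By (G2) it suffices to show that a maximal split torus $S$ remains maximal split over $K$. A torus over a purely transcendental extension is defined over finitely many variables, and hence over an iterated Laurent series field. So it suffices to treat $k((x))$.

The group $H=\overline{Z_G(S)/S}$ has no nontrivial cocharacter over $k$. By (G4), $H(k((x)))=H(k[[x]])$. If $S$ were not maximal split over $k((x))$, then $H$ would have a nontrivial cocharacter $\nu$ over that field. But $\nu(x)$ would have an eigenvalue $x^i$ with $i\neq0$ in a faithful representation, so it could not lie in $H(k[[x]])$.
\end{proof}

\begin{lemma}\label{lem4.3}
Let $M$ and $N$ be structures with locally finite gradings. If there is a graded isomorphism $\psi:M\otimes k((x))\to N\otimes k((x))$, then there is one over $k$.
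\end{lemma}

\begin{proof}
Let $X_n$ be the scheme of graded isomorphisms $M_{\leq n}\to N_{\leq n}$ commuting with the structure maps in degrees $\leq n$. It is a left torsor under the corresponding automorphism group $G_n$ of $N_{\leq n}$, and $\psi$ gives compatible points $\psi_n\in X_n(k((x)))$. We must find compatible $k$-points.

Replace $X_n$ by the component of $X_n^{\sm}$ containing $\psi_n$, and $G_n$ by the identity component of $G_n^{\sm}$. This is still a torsor, since $k$ is algebraically closed in $k((x))$. Passing to stable images, we may assume that the maps $G_{n+1}\to G_n$ are surjective. They then induce maps of the groups $\overline G_n$ and of the induced torsors $\overline X_n$.

Let $C_n$ be the kernel of $\overline G_n(k[[x]])\to\overline G_n(k)$. Let $\cY_n$ be the set of cocharacters $\nu$ of $G_n$ whose image $\bar\nu$ satisfies
\begin{equation}\label{eq-cartan}
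\bar\psi_n\in C_n\cdot\bar\nu(x)\cdot\overline X_n(k[[x]]).
\end{equation}
This set is nonempty: apply (G5) and (G4), absorb the constant term of the left factor by conjugating the cocharacter, and lift. Clearly $\cY_{n+1}$ maps to $\cY_n$.

Fix a faithful representation $W$ of $\overline G_n$, and write $\bar\psi_n=g\xi$ with $\xi\in\overline X_n(k)$. If \eqref{eq-cartan} holds, the image of $W[[x]]\cap x^{-i}gW[[x]]$ in $W$ is the sum of the weight spaces of $\bar\nu$ of weight at most $i$. So this filtration, and its stabilizer $P(-\bar\nu)$, do not depend on $\nu\in\cY_n$. Let $P_n\subset G_n$ be the preimage of the stabilizer; then $P_{n+1}$ maps to $P_n$. The inclusion
\begin{equation}\label{eq-par}
\bar\nu(x)^{-1}\,P(-\bar\nu)(k[[x]])\,\bar\nu(x)\subset\overline G_n(k[[x]])
\end{equation}
shows that $\cY_n$ is stable under $P_n(k)$. Its weights on $W$ are fixed, so it is a finite union of $P_n(k)$-classes. By Lemma \ref{lem4.1} there is a compatible family $\nu_n\in\cY_n$.

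Let $U_n\subset G_n$ be the preimage of $U(\bar\nu_n)$, a split unipotent group. By (G3), $C_n\subset U(\bar\nu_n)(k[[x]])\,P(-\bar\nu_n)(k[[x]])$. Torsors under split unipotent groups over affine schemes are trivial, so \eqref{eq-cartan} and \eqref{eq-par} give
\[
\nu_n(x)^{-1}\psi_n\in U_n(k((x)))\cdot X_n(k[[x]]).
\]
Every element of $U_n(k((x)))$ is a product $uu'$, where $u\in U_n(k[x^{-1}])$ has value $1$ at $x^{-1}=0$ and $u'\in U_n(k[[x]])$. This is clear for the additive group, and follows in general by induction on the dimension. Hence
\[
\nu_n(x)^{-1}\psi_n=u_n\xi_n,
\]
with $u_n\in G_n(k[x^{-1}])$ equal to $1$ at $x^{-1}=0$ and $\xi_n\in X_n(k[[x]])$. Such a factorization is unique, because $k[x^{-1}]\cap k[[x]]=k$. So the $\xi_n$ are compatible, and their values at $x=0$ are the required $k$-points.
\end{proof}

\section{Recovering the algebra from its Ext-algebra}\label{sec5}

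Let $M$ be as in Theorem \ref{thmC}. It is an object of $\cC$, and its structure maps are morphisms in $\cC$.

\begin{lemma}\label{lem5.1}
The structure $M$ has a grading $M=\bigoplus M''_t$ with the following properties.
\begin{enumerate}
\item[(a)] $M=\bigoplus_{s,t}M_s\cap M''_t$.
\item[(b)] Every subobject $N$ of every $M^{\otimes j}$ is graded for it, and $\dim N''_t=\dim N'_t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the closed subgroup of $\prod_{s\leq n}GL(M_s)$ which preserves, in degrees $\leq n$ for the first grading, the structure maps and all subobjects of all $M^{\otimes j}$. Let $G_n$ be its largest smooth connected subgroup. By Proposition \ref{prop3.1}(a) and (G1), the index $t$ of the spaces $M_{s,t}$ defines compatible cocharacters $\nu_n$ of the groups $(G_n)_K$.

Let $\cY_n$ be the set of cocharacters over $k$ which are $G_n(K)$-conjugate to $\nu_n$. It is nonempty by Lemma \ref{lem4.2}, and its weights on $M_{\leq n}$ are fixed. Lemma \ref{lem4.1} gives a compatible family in the $\cY_n$, that is, a grading of the structure which satisfies (a) and makes every $N$ graded. Conjugation by $G_n(K)$ preserves $N_s\otimes K$ for $s\leq n$, so $\dim(N_s\cap N''_t)=\dim N_{s,t}$. Now (b) follows from Proposition \ref{prop3.1}(b).
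\end{proof}

\begin{lemma}\label{lem5.2}
There is an automorphism of the structure $M\otimes k((x))$ carrying $M'_t\otimes k((x))$ to $M''_t\otimes k((x))$ for every $t$.
\end{lemma}

\begin{proof}
Fix homogeneous bases. Write a word $\omega(c)$ as a block matrix with columns indexed by the $M'_t$ and rows indexed by the $M''_t$. Let $d_n(c)$ be the determinant of the square submatrix $M'_{\leq n}\to M''_{\leq n}$.

We claim that $d_n$ is a nonzero polynomial for sufficiently long words. Let $j=\dim M'_{\leq n}$. The lines $\bigwedge^jM'_{\leq n}$ and $\bigwedge^jM''_{\leq n}$ are the lowest components of $\bigwedge^jM$ for the two gradings, and they have the same degree. By Lemma \ref{lem5.1}(b), the subobject generated by the first line contains the second. So some product of the projections $e_s$ and $f_t$ sends the first line to a vector with a nonzero component on the second. This proves the claim.

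We can now choose finite sequences $c^{(n)}$ in $k[x]$, inductively, so that $d_i(c^{(n)})\neq0$ for $i\leq n$ and $c^{(n+1)}\equiv c^{(n)}$ modulo $x^{r_n}$. Here sequences are padded with $1$'s, and the $r_n$ are strictly increasing and exceed the $x$-adic valuations of the $d_i(c^{(n)})$ for $i\leq n$. The choice is possible because the cosets of $x^{r_n}k[x]$ are infinite. The matrices $\omega(c^{(n)})$ converge blockwise to a matrix $\omega$ over $k[[x]]$ whose leading block minors are all nonzero. For each structure map $\theta$, the identity $\theta\omega^{\otimes p}=\omega^{\otimes q}\theta$ passes to the limit, since each of its blocks involves finitely many entries.

Gaussian elimination gives $\omega=\ell\psi u$ over $k((x))$. Here $\psi$ is block diagonal and invertible, $\ell-1$ raises degrees, and $u-1$ lowers degrees. Then
\[
(\ell^{\otimes q})^{-1}\theta\,\ell^{\otimes p}\,\psi^{\otimes p}
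=\psi^{\otimes q}\,u^{\otimes q}\,\theta\,(u^{\otimes p})^{-1}.
\]
Comparing diagonal blocks gives $\theta\psi^{\otimes p}=\psi^{\otimes q}\theta$, so $\psi$ is the required automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemmas \ref{lem5.2} and \ref{lem4.3}, there is an automorphism $\psi$ over $k$ with $\psi(M'_t)=M''_t$ for all $t$. Apply Lemma \ref{lem5.1}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By duality, (b) says that $A^{\#}\cong(A')^{\#}$ as coalgebras. So (a) implies (b) by Lemma \ref{lem2.1}. Conversely, such an isomorphism preserves the unique grouplike element and identifies the cobar constructions, which gives (a).

If (b) holds, Theorem \ref{thmC} gives a bigraded coalgebra $\bigoplus C_{s,t}$ whose two gradings yield $A^{\#}$ and $(A')^{\#}$. Each row and each column has finitely many nonzero terms. Hence $\bigoplus C_{s,t}^*$ is the graded dual for both gradings, and (d) holds. The same observation shows that (d) implies (b). Finally, (d) clearly implies (c), and (c) implies (d) by Theorem \ref{thmC} for algebras.
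\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (a) follows from Lemma \ref{lem2.2} and the implication (b)$\Rightarrow$(c) of Corollary \ref{corB}. For part (b), the implication (c)$\Rightarrow$(a) shows that $A$ and $\free{Q}/(R)$ have the same models, and Lemma \ref{lem2.3} applies.
\end{proof}

The same argument shows that Koszul duals in general do not depend on the choice of Adams grading.

\begin{corollary}
Let $E$ and $E'$ be Adams connected $A_\infty$-algebras, in the sense of \cite[Section 1]{LPWZ}, with $m_1=0$. If they are isomorphic as augmented $A_\infty$-algebras without Adams gradings, then $(BE)^{\#}\cong(BE')^{\#}$ as DG algebras.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmC} to $BE\cong BE'$. As structure maps take the comultiplication, the counit, the differential, and the projections onto the cohomological degrees. Then take the bigraded dual as above.
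\end{proof}

One may also compute Ext in the category of ungraded modules, using the full dual of the bar construction. We call the result the \emph{full} $A_\infty$-Ext-algebra. In each cohomological degree it is the product of the Adams components.

\begin{corollary}\label{cor5.4}
Let $A$ and $A'$ be connected graded algebras, with $A$ finitely generated. If their full $A_\infty$-Ext-algebras are quasi-isomorphic, then $A\cong A'$.
\end{corollary}

\begin{proof}
Merkulov's construction \cite[Section 2]{LPWZ}, with homogeneous splittings, gives a model $E$ for $A$ and an $A_\infty$-structure on the full Ext-algebra $\widetilde E$ which contains $E$ as a subalgebra. Since $A$ is finitely generated, $\widetilde E^1=E^1$, and so $H^0(B\widetilde E)=H^0(BE)\cong A^{\#}$. Comparing $\Ext^1$ shows that $A'$ is also finitely generated. Hence $A^{\#}\cong(A')^{\#}$, and Corollary \ref{corB} applies.
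\end{proof}

\section{Examples}\label{sec6}

The first example explains the role of weights in Theorem \ref{thmA}, the second explains the need for Section \ref{sec3}, and the third shows that the finiteness hypotheses cannot be removed.

\begin{example}
It is not enough that the relations given by a model be polynomials. Let $A=k[x]/(x^2)$, and take the model $E$ with $m_n=0$ for $n\geq3$. Choose bases $\xi$ of $E^1$ and $\eta$ of $E^2$ with $b(\xi\otimes\xi)=\eta$. Conjugate $b$ by the coalgebra automorphism of $BE$ whose only components are the identity and $\xi\otimes\eta\mapsto-\eta$. The new model gives the relation $x^2-x^3$, and $k[x]/(x^2-x^3)\cong A\times k$. This model admits no weights.
\end{example}

\begin{example}\label{ex2}
Let $M$ have basis $v_1,v_2,\dots$. Grade it first by putting $v_{2i-1}+v_{2i}$ in degree $2i-1$ and $v_{2i}$ in degree $2i$. Grade it again by putting $v_{2i-1}$ in degree $2i-1$ and $v_{2i}+v_{2i+1}$ in degree $2i$. A subobject containing $v_i$ contains $v_{i+1}$, so $v_1$ generates $M$. Thus the two torus actions do not lie in any algebraic group acting rationally on $M$. Taking $E^1=M$ and $E^{\geq2}=0$ gives two systems of weights on a model for a free algebra.
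\end{example}

\begin{example}\label{ex3}
For a $k[\tau]$-module $L$, let $A(L)$ be the algebra generated by $u$, $v$ and the vector space $L$, with relations
\[
u\cdot(\tau l)=v\cdot l\qquad(l\in L).
\]
The leading words $vl$ have no overlaps, so $\Tor_2^{A(L)}(k,k)\cong L$ and the higher Tor groups vanish \cite{An}. Grade $A(L)$ by word length. Its Ext-algebra is then $k\oplus(k^2\oplus L^*)\oplus L^*$, with $m_2$ dual to the relations and $m_n=0$ for $n\geq3$ for degree reasons. This is also the full Ext-algebra, and it depends only on the $k[\tau]$-module $L^*$.

Take $N=\bigoplus_{i\geq1}k[\tau]/(\tau^i)$ and $N'=N\oplus k[\tau,\tau^{-1}]/k[\tau]$. Then $N^*\cong\prod_ik[\tau]/(\tau^i)$, and the usual description of an inverse limit gives an exact sequence
\[
0\to k[[\tau]]\to N^*\to N^*\to0.
\]
Choose a functional on the sequences in $k$ which kills those of finite support and sends $(1,1,\dots)$ to $1$. Applying it to the coefficients of each power of $\tau$ splits the sequence. So $N^*\cong N^*\oplus k[[\tau]]\cong(N')^*$; this is the analogue of a phenomenon for abelian profinite groups \cite{Ki}. Thus $A(N)$ and $A(N')$ have isomorphic Adams graded $A_\infty$-Ext-algebras.

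We claim that they are not isomorphic as ungraded algebras. Let $L$ be $N$ or $N'$, let $\chi:A(L)\to k$ be a homomorphism with kernel $\mathfrak n$, and write $\bar a=a-\chi(a)$. In the shifted generators, the relation indexed by $l$ has linear part
\[
\chi(\tau l)\bar u-\chi(l)\bar v+\chi(u)\overline{\tau l}-\chi(v)\bar l.
\]
The kernel $R_\chi$ of $(\mathfrak n/\mathfrak n^2)^{\otimes2}\to\mathfrak n^2/\mathfrak n^3$ consists of the classes of $\bar u\otimes\overline{\tau l}-\bar v\otimes\bar l$ for which this linear part vanishes. If $\chi(u)$ or $\chi(v)$ is nonzero, its vanishing forces $\tau l=0$. If both are zero but $\chi(L)\neq0$, then $\bar u$ and $\bar v$ are dependent modulo $\mathfrak n^2$. So the left tensor factors of $R_\chi$ span a plane only when $\chi$ is the augmentation. Any isomorphism therefore preserves the augmentation, and hence the space $R_\chi\cong L$.

Contracting the left factor with functionals gives the operators $\alpha\tau-\beta$ on $L$, with $\alpha,\beta\in k$. The ratio of a nonzero noninjective one to an injective one is $\tau$ times a unit of $k[[\tau]]$. So the vanishing of $\bigcap_i\tau^iL$ is an invariant of $A(L)$. It holds for $N$ and fails for $N'$, which proves the claim. Hence local finiteness cannot be dropped from Corollary \ref{corB}.

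Now give $u$ degree $2$, $v$ degree $1$, and $\tau$ degree $-1$. Place the socle of $k[\tau]/(\tau^i)$ in degree $i$, and that of $k[\tau,\tau^{-1}]/k[\tau]$ in degree $1$. Both algebras become locally finite, and their full Ext-algebras are unchanged. So in Corollary \ref{cor5.4}, unlike Corollary \ref{corB}, finite generation cannot be weakened to local finiteness.
\end{example}

\end{document}
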